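# The sharp degree condition for continuum limits of adaptive networks of arbitrary density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkogkas, Kuehn and Xu proved a continuum limit for adaptive Kuramoto-type networks whose initial graph is a continuous positive graphon. They asked how far this result extends in the space of graph limits. We remove all assumptions on edge density and regularity, and find the exact boundary in terms of the degree distribution. Let $\rho(s)$ be the degree mass carried by the fraction $s$ of vertices of largest degree. If $\int_0^1 ds/\rho(s)=\infty$, the continuum limit holds. Every integrable degree distribution violating this condition is realised by a graphon on which the Kuramoto model, static or Hebbian, has several continuum solutions, and on which finite approximations need not converge. We also identify the exact topology for the limit and treat nonlinear adaptation rules.

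## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ and let $D,\alpha,\beta:\mathbb T^2\to\mathbb R$ be Lipschitz. We study the adaptive network

$$
\dot\phi_i=\omega_i(t,\phi_i)+\frac1N\sum_{j=1}^N W_{ij}D(\phi_i,\phi_j),\qquad
\dot W_{ij}=\alpha(\phi_i,\phi_j)W_{ij}+\beta(\phi_i,\phi_j), \tag{1}
$$

and its continuum version on a probability space $(X,\mu)$:

$$
\begin{aligned}
\partial_t\phi(t,x)&=\omega(x;t,\phi(t,x))+\int D(\phi(t,x),\phi(t,y))\,\eta^x(t,dy),\\
\partial_t\eta^x(t,dy)&=\alpha(\phi(t,x),\phi(t,y))\,\eta^x(t,dy)+\beta(\phi(t,x),\phi(t,y))\,\mu(dy).
\end{aligned}\tag{2}
$$

Gkogkas, Kuehn and Xu [1] treat $\alpha=-\varepsilon$, $\beta=-\varepsilon H$. They prove that (1) converges to (2) when the initial measures $\eta^x$ have a continuous density satisfying a positivity condition. Their key open problem is to reach intermediate and sparse graphs and to find a sharp boundary. They also expect their results to extend to positive $L^1$ graphons.

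**Best previous results.**

- Throm [2] proves the continuum limit for bounded graphons under $L^2$ convergence, with general weight dynamics.
- For dense adaptive networks, mean-field limits are due to Zhou [3] (affine rules, cut distance), Ayi [4], and Cabrera-Nyst and Poyato [5]. The last paper treats nonlinear rules and uniformly bounded initial weights, up to subsequences and relabelling.
- For non-dense adaptive networks, Gkogkas, Kuehn and Xu [6] obtain a mean-field limit along suitably constructed discretisations when $x\mapsto\eta^x$ is continuous. Ryszewska [8] extends the static theory of Jabin, Poyato and Soler [7] to a particular nonlocal adaptation rule. Both [7] and [8] need bounded row and column sums and vanishing individual couplings $W_{ij}/N$.
- For static sparse networks there are limit theorems under local weak convergence [9, 10]. Sclosa and Tanzi [12] extend action convergence [11] to nonlinear operators and coupled dynamics, and construct limit operators under $L^1$-equicontinuity.

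**What is new.** The main result is the matching pair of Theorems 1 and 2.

- Theorem 1 proves the continuum limit for signed, directed, possibly singular networks with measurable data and unbounded degrees, under an Osgood condition on the degree distribution.
- Theorem 2 shows that no further degree distribution can be admitted, and that the $L^1$ extension expected in [1] is false. To my knowledge this threshold is new even for static networks.

Theorem 3 shows that the graph convergence used in Theorem 1 is necessary, and that it always holds along a relabelled subsequence. Section 6 treats nonlinear rules at every density and gives a uniform version. Noise and the nonlocal adaptation rules of [2, 4, 8] are not considered.

## 2. Results

Fix $T>0$, a compact metric space $X$ and a Borel probability measure $\mu$ on $X$. Intervals carry normalised Lebesgue measure. Write $|u-v|\le\pi$ for the distance on $\mathbb T$. Let $\mathcal P=C([0,T],\mathbb T)$ and $|p-q|_t=\sup_{s\le t}|p(s)-q(s)|$. For Borel maps $\phi,\psi:X\to\mathcal P$ put

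$$E_t(\phi,\psi)=\int|\phi(x)-\psi(x)|_t\,\mu(dx).$$

Fix $L$. Let $\mathcal V$ be the Polish space of continuous functions $[0,T]\times\mathbb T\to\mathbb R$ that are $L$-Lipschitz in the phase, with the supremum norm. *Vertex data* are a Borel map $a=(\phi_0,\omega):X\to\mathbb T\times\mathcal V$.

A *network* is a finite signed measure $\eta=\mu(dx)\eta^x(dy)$ on $X^2$ such that the two marginals of $|\eta|$ have densities $r,c$ with respect to $\mu$. Its *degree* is $d=(r+c)/2$. A graphon $W\in L^1(X^2)$ is identified with $W\,\mu\otimes\mu$. Using the bounded Lipschitz norm, put

$$\Delta(\eta,\zeta)=\int\|\eta^x-\zeta^x\|_{BL}\,\mu(dx).$$

A *solution* of (2) is a Borel map $\phi:X\to\mathcal P$ together with a curve of networks $\eta(t)$, continuous in total variation, that satisfy the time-integrated equations for a.e. $x$.

To embed (1) we use, as in [1], partitions $(X_i^N)$ with $\mu(X_i^N)=1/N$ and maximal diameter tending to $0$. On intervals we use equal subintervals. Solutions of (1), viewed as step functions, then solve (2).

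**The degree condition.** Let $d^*$ be the nonincreasing rearrangement of $d$, and set

$$\rho(s)=\int_0^{\min(s,1)}d^*=\sup\Big\{\int u\,d\;d\mu:\ 0\le u\le1,\ \int u\,d\mu\le s\Big\}. \tag{3}$$

This concave function depends only on the law of $d$. We call the network, or its degree law, *Osgood* if

$$\int_0^1\frac{ds}{\rho(s)}=\infty. \tag{O}$$

A sequence of networks is *Osgood* if $\bar\rho=\limsup_n\rho_n$ satisfies (O).

For example, a graph with adjacency matrix $A$, degrees $k_i$ and mean degree $\bar k$, scaled as $W=NA/\bar k$, has $d_i=k_i/\bar k$. So every sequence of regular graphs is Osgood, from cycles to complete graphs. A uniform exponential moment of the degrees suffices, since it gives $\bar\rho(s)\le Cs\log(e/s)$. Power-law tails, and tails $e^{-t^\gamma}$ with $0<\gamma<1$, violate (O).

**Theorem 1 (continuum limit).**

(a) For every Osgood initial network and all vertex data, (2) has a unique solution.

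(b) Let $(\eta_n)$ be an Osgood sequence and $\eta$ a network. Suppose $\Delta(\eta_n,\eta)\to0$ and $a_n\to a$ in measure. Then $\eta$ is Osgood, and any solutions with these data satisfy

$$E_T(\phi_n,\phi)+\sup_{t\le T}\Delta(\eta_n(t),\eta(t))\to0. \tag{4}$$

If $\|\eta_n-\eta\|_{TV}\to0$, then also $\sup_t\|\eta_n(t)-\eta(t)\|_{TV}\to0$.

(c) For every Osgood network $\eta$, the cell averages $W^N_{ij}=N^2\eta(X_i^N\times X_j^N)$ form an Osgood sequence converging to $\eta$ in $\Delta$. Hence (1) converges to (2) whenever the vertex data converge in measure.

**Theorem 2 (sharpness).**

(a) Let $\nu$ be any probability law on $[0,\infty)$ with finite mean that violates (O). There are a symmetric graphon $W\ge0$ on $[-1,1]$ with degree law exactly $\nu$, and an initial phase $\phi_0$, such that the following holds for all $T>0$ and $\varepsilon,h\ge0$. For the Hebbian Kuramoto model

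$$\omega=0,\qquad D(u,v)=\sin(v-u),\qquad \alpha=-\varepsilon,\qquad\beta(u,v)=\varepsilon h\cos(u-v),$$

equation (2) has at least two solutions. Moreover, there are initial phases converging uniformly to $\phi_0$ (with $N$ even) for which the order parameter $|N^{-1}\sum_je^{i\phi_j(T)}|$ of (1), with cell-average weights, does not converge.

(b) Let $X=[0,1]$ and $W(x,y)=1+\log^2x+\log^2y$. Take $\phi_0=0$, $\omega=\beta=0$, $\alpha=-\varepsilon\le0$ and $D(u,v)=\cos u\,(\sin u+\sin v)$. Then (2) has at least two solutions.

Thus an integrable degree law guarantees the continuum limit on all networks with that law if and only if it satisfies (O). An individual non-Osgood network may still be well behaved. The graphon in (b) lies in every $L^p$ with $p<\infty$ and satisfies the positivity condition of [1]. So boundedness of the graphon in [1, 2] cannot be replaced by membership of any such $L^p$.

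**Theorem 3 (the topology).**

(a) Fix $\alpha,\beta$ and $\omega=0$. Suppose $D(u_0,u_0)\ne0$ and $D(u_1,v_1)\ne D(u_1,u_1)$ for some $u_0,u_1,v_1$. An example is $D=\sin(u-v+\vartheta)$ with $\sin\vartheta\neq0$. Let $(\eta_n)$ be an Osgood sequence and $\eta$ an Osgood network. Suppose that for every common initial phase $\phi_0$ taking at most two values, there are solutions with $E_T(\phi_n,\phi)\to0$. Then $\Delta(\eta_n,\eta)\to0$.

(b) Take any sequence of systems (1), with $N\to\infty$, whose initial weights form an Osgood sequence and whose vertex data have tight empirical laws. Along a subsequence, and after relabelling the vertices, the solutions converge in the sense (4) to the unique solution of (2) on $[0,1]$ for some Osgood network and some vertex data.

## 3. Proof of Theorem 1

The use of an Osgood modulus goes back to Yudovich's uniqueness argument for the Euler equations [13]. For Picard iteration under such a modulus, see [14, §3.1]. Constants $C$ never depend on $n$ or $N$.

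### 3.1 Eliminating the weights

We solve the weight equation first, as in [5, 6], in a form that also covers nonlinear rules.

Let $Z$ be a compact metric space. A *marked network* is a finite signed measure $\Gamma=\mu(dx)\Gamma^x(dy,dz)$ on $X^2\times Z$ such that both $X$-marginals of $|\Gamma|$ are absolutely continuous. The degree, $\rho$ and $\Delta$ are defined as before. A *rule* is a bounded continuous function $G$ on $[0,T]\times\mathcal P^2\times Z$ with

$$|G(t,p,q,z)-G(t',p',q',z)|\le C\big(|t-t'|+|p-p'|_t+|q-q'|_t\big). \tag{5}$$

Then $F(t,p,q,z)=D(p(t),q(t))\,G(t,p,q,z)$ is bounded and continuous, and satisfies (5) for $t=t'$. Define

$$(\Psi\phi)(t,x)=\phi_0(x)+\int_0^t\Big[\omega(x;s,\phi(s,x))+\int F(s,\phi(x),\phi(y),z)\,\Gamma^x(dy,dz)\Big]ds .$$

By absolute continuity of the marginals, $\Psi$ is well defined on a.e. classes. Consider the system

$$\phi=\Psi\phi,\qquad \eta(t)(dx,dy)=\int_ZG(t,\phi(x),\phi(y),z)\,\Gamma(dx,dy,dz). \tag{6}$$

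By variation of constants, (2) is equivalent to (6) with $Z=\{0,1\}$, $\Gamma=\eta\otimes\delta_1+\mu\otimes\mu\otimes\delta_0$, and

$$G(t,p,q,1)=e^{\int_0^t\alpha(p,q)},\qquad G(t,p,q,0)=\int_0^te^{\int_s^t\alpha(p,q)}\beta(p(s),q(s))\,ds .$$

Passing from $\eta$ to $\Gamma$ preserves $\Delta$ and total variation distances. It adds $1$ to the degree, which preserves (O) by Lemma 4 below. We prove (a) and (b) for the general system (6).

### 3.2 Three lemmas

**Lemma 4.** For an Osgood sequence, $\bar\rho$ is finite and continuous on $[0,\infty)$, the degrees are uniformly integrable, and $s+\bar\rho(s)$ satisfies (O). If $u\ge0$ is bounded and measurable and $u(t)\le C\int_0^t(u+\bar\rho(u))$ on $[0,T]$, then $u=0$.

*Proof.* The function $\bar\rho$ is nondecreasing, and by concavity $\bar\rho(s)/s$ is nonincreasing. Hence (O) forces $\bar\rho$ to be finite and continuous with $\bar\rho(0+)=0$. The last property is uniform integrability. Either $\bar\rho=0$, or $s\le\bar\rho(s)/\bar\rho(1)$ on $[0,1]$. In both cases $s+\bar\rho(s)$ satisfies (O).

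The right side $U$ of the integral inequality has $U(0)=0$ and $U'\le C(U+\bar\rho(U))$. So $\int_0^{U(T)}ds/(s+\bar\rho(s))\le CT$, which forces $U(T)=0$. ∎

**Lemma 5.** Let $\Gamma_n,\Gamma$ be marked networks with uniformly integrable degrees. Put

$$R_n(g)=\int\Big|\int g(x,y,z)\,(\Gamma_n^x-\Gamma^x)(dy,dz)\Big|\,\mu(dx).$$

The following are equivalent.

(i) $\Delta(\Gamma_n,\Gamma)\to0$.

(ii) $R_n(f(y)\chi(z))\to0$ for all $f\in C(X)$ and $\chi\in C(Z)$.

(iii) $R_n(g)\to0$ whenever $g(x,y,z)=\Theta(b(x),b(y),z)$, where $b$ is a Borel map from $X$ to a Polish space and $\Theta$ is bounded and continuous.

*Proof.* The $R_n$ are seminorms with $R_n(g)\le C\|g\|_\infty$. So (i) implies (ii) by density of Lipschitz functions.

Assume (ii). Then $R_n(g)\to0$ for continuous products $g=u(x)f(y)\chi(z)$, and by Stone–Weierstrass for all continuous $g$. Now let $g$ be as in (iii) and let $s>0$. By Lusin's theorem, $b$ is continuous on a compact set $X_s$ with $\mu(X\setminus X_s)\le s$. By Tietze's theorem, $g$ agrees on $X_s^2\times Z$ with a continuous $\tilde g$ satisfying $\|\tilde g\|_\infty\le\|g\|_\infty$. By (3),

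$$R_n(g-\tilde g)\le4\|g\|_\infty(\rho_n(s)+\rho(s)).$$

Letting $n\to\infty$ and then $s\to0$ gives (iii).

Finally, the bounded Lipschitz unit ball of $X\times Z$ has a finite $s$-net $g_1,\dots,g_m$ in the supremum norm. Thus $\Delta(\Gamma_n,\Gamma)\le\sum_jR_n(g_j)+Cs$, and (iii) implies (i). ∎

**Lemma 6.** Let $\Psi_n,\Psi$ correspond to $(a_n,\Gamma_n),(a,\Gamma)$. For all Borel $\psi,\phi:X\to\mathcal P$,

$$E_t(\Psi_n\psi,\Psi\phi)\le e_n+C\int_0^t\big[E_s(\psi,\phi)+\rho_n(E_s(\psi,\phi))\big]ds, \tag{7}$$

where

$$e_n=\int\min\{\pi,\ |\phi_{n,0}-\phi_0|+T\|\omega_n-\omega\|_{\mathcal V}\}\,d\mu+\int_0^TR_n\big(F(s,\phi(x),\phi(y),z)\big)\,ds .$$

*Proof.* The definition of $\Psi$ gives $E_t(\Psi_n\phi,\Psi\phi)\le e_n$. Put $u_s(x)=|\psi(x)-\phi(x)|_s\in[0,\pi]$. The Lipschitz bounds give

$$E_t(\Psi_n\psi,\Psi_n\phi)\le\int_0^t\Big[L\int u_s\,d\mu+C\int(u_s(x)+u_s(y))\,d|\Gamma_n|\Big]ds.$$

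The last inner integral equals $2\int u_sd_n\,d\mu$. By (3) this is at most $2\pi\rho_n(E_s(\psi,\phi))$. ∎

### 3.3 Completing the proof

**(a)** Use (7) with identical data, so that $e_n=0$. Uniqueness follows from Lemma 4.

For existence, let $\phi^{k+1}=\Psi\phi^k$ with any $\phi^0$, and put $u_m(t)=\sup_{k,l\ge m}E_t(\phi^k,\phi^l)$. Then

$$u_{m+1}(t)\le C\int_0^t(u_m+\rho(u_m)).$$

The decreasing limit of $u_m$ vanishes by Lemma 4. So the iterates converge in the complete metric $E_T$. By (7), $\Psi$ is continuous, and the limit is a fixed point.

**(b)** Let $0\le u\le1$ be Borel with $\int u\,d\mu\le s$, and let $g$ be continuous with $|g|\le1$. Lemma 5(iii) gives

$$\int\frac{u(x)+u(y)}2\,g\,d\Gamma=\lim_n\int\frac{u(x)+u(y)}2\,g\,d\Gamma_n\le\bar\rho(s).$$

Taking suprema over $g$ and $u$ gives $\rho\le\bar\rho$. So $\Gamma$ is Osgood. Let $\phi$ be its solution.

Apply (7) with $\psi=\phi_n$. By Lemma 5(iii) with $b=\phi$, and dominated convergence, $e_n\to0$. Let $u(t)=\limsup_nE_t(\phi_n,\phi)$. Monotonicity of $\rho_n$ and continuity of $\bar\rho$ give

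$$\limsup_n\rho_n(E_s(\phi_n,\phi))\le\bar\rho(u(s)).$$

By the reverse Fatou lemma, $u(t)\le C\int_0^t(u+\bar\rho(u))$. Hence $u=0$.

For the weights, let $\tilde\eta_n(t)$ be given by the second formula in (6) with $\Gamma_n$ and $\phi$. As in Lemma 6,

$$\sup_t\|\eta_n(t)-\tilde\eta_n(t)\|_{TV}\le C\rho_n(E_T(\phi_n,\phi))\to0.$$

Apply Lemma 5(iii) to $g=f(y)G(t,\phi(x),\phi(y),z)$ with $f\in C(X)$. This shows that the unmarked networks $\tilde\eta_n(t),\eta(t)$ satisfy Lemma 5(ii). Their degrees are at most $Cd_n$ and $Cd$, so $\Delta(\tilde\eta_n(t),\eta(t))\to0$. The convergence is uniform in $t$, because by (5) these curves are uniformly Lipschitz in total variation. This proves (4). The last claim follows from $\|\tilde\eta_n(t)-\eta(t)\|_{TV}\le C\|\Gamma_n-\Gamma\|_{TV}$.

**(c)** Let $P_N$ denote averaging over cells, and put $Af(x)=\int f\,d\eta^x$. The discrete degrees satisfy $d_N\le P_Nd$, so $\rho_N\le\rho$ by (3). The discrete network has operator $P_NAP_N$. For $f\in C(X)$,

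$$\|P_NAP_Nf-Af\|_1\le\|\eta\|_{TV}\|P_Nf-f\|_\infty+\|P_NAf-Af\|_1\to0 .$$

Lemma 5 finishes the proof. ∎

## 4. Proof of Theorem 2

We build a hierarchy of hubs. An arbitrarily small perturbation moves the largest hubs almost instantly, and each level then moves the next. When (O) fails, this cascade takes a finite time that is independent of the size of the perturbation.

We first show that limits of solutions exist without (O).

**Lemma 7.** Let $\omega=0$, let $W_n\to W$ in $L^1(X^2)$, and let $\phi_{n,0}\to\phi_0$ in measure. Any corresponding solutions $\phi_n$ have a subsequence that converges in $\mathcal P$, for a.e. $x$, to a solution with data $(\phi_0,W)$.

*Proof.* Along a subsequence, $b_n(x)=(\phi_{n,0}(x),W_n(x,\cdot))$ converges to $b(x)=(\phi_0(x),W(x,\cdot))$ in the separable space $\mathbb T\times L^1(\mu)$, for all $x$ in a conull set $X'$. We may assume that all the equations hold on $X'$. Put $r_n(x)=\|W_n(x,\cdot)\|_1$, which is bounded in $n$ for each $x\in X'$.

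The path $\phi_n(x)$ is $C(1+r_n(x))$-Lipschitz. Gronwall's inequality gives, for $x,x'\in X'$,

$$|\phi_n(x)-\phi_n(x')|_T\le Ce^{Cr_n(x)}\operatorname{dist}(b_n(x),b_n(x')).$$

Choose a countable $Q\subset X'$ with $b(Q)$ dense in $b(X')$. By Arzelà–Ascoli and a diagonal argument, a subsequence converges at every point of $Q$. By the displayed bound, it is Cauchy at every point of $X'$. Call the limit $\phi$. The degrees converge in $L^1$, so (7) gives $E_T(\phi_n,\Psi\phi)\to0$. Hence $\phi=\Psi\phi$. ∎

### Proof of (a)

**Step 1: the graphon.** Let $d$ be nonincreasing on $(0,1]$ with law $\nu$. Put $\rho(x)=\int_0^xd$ and $\theta=\rho/\rho(1)$. Define

$$\kappa(u,v)=\frac23\Big(\frac{\min(u,v)}{\max(u,v)^2}+2uv\Big),\qquad K(x,y)=\frac{d(x)d(y)}{\rho(1)}\,\kappa(\theta(x),\theta(y)),$$

and $W(x,y)=K(|x|,|y|)$. We have

$$\int_0^1\kappa(u,v)\,dv=\tfrac23\big(\tfrac12+(1-u)+u\big)=1.$$

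Substituting $v=\theta(y)$ gives $\int_0^1K(x,y)\,dy=d(x)$. So $W$ has degree law $\nu$.

For $k\ge1$ define $x_k\downarrow0$ by $\rho(x_k)=2^{-k}\rho(1)$, and put $m_k=d(x_k)$. For $x'\le x$, the first term of $\kappa$ gives

$$\int_0^{x'}K(x,y)\,dy\ge \frac{d(x)\,\rho(x')^2}{3\rho(x)^2}.$$

Taking $x'=\min(x,x_{k+1})$, we obtain

$$\int_0^{x_{k+1}}K(x,y)\,dy\ge\frac{m_k}{12}\qquad(0<x\le x_k). \tag{8}$$

For $k\geq2$ we also have $\frac12\rho(x_{k-1})=\int_{x_k}^{x_{k-1}}d\le m_k(x_{k-1}-x_k)$. Since (O) fails,

$$\sum_{k\ge2}\frac1{m_k}\le2\sum_{k\ge2}\frac{x_{k-1}-x_k}{\rho(x_{k-1})}\le2\int_0^1\frac{dx}{\rho(x)}<\infty. \tag{9}$$

**Step 2: a differential inequality.** For $0\le\delta<\pi/2$, let $\phi_0^\delta=\delta$ on $x>0$ and $\phi_0^\delta=\pi-\delta$ on $x<0$. Set $\phi_0=\phi_0^0$. For even $N$, let $\phi^{N,\delta}$ solve (1) with these initial phases and the cell averages $W^N$. For $\delta=0$ all sines vanish, so the phases are stationary. This also gives one solution of (2).

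The reflection $\phi(x)\mapsto\pi-\phi(-x)$, $W(x,y)\mapsto W(-x,-y)$ preserves the equations and the data. By uniqueness for (1), $S=\sin\phi^{N,\delta}$ is even in $x$ and $\cos\phi^{N,\delta}$ is odd. The weights at time $t$ are $e^{-\varepsilon t}W^N+U+V$, where

$$U(t,x,y)=\varepsilon h\int_0^te^{-\varepsilon(t-s)}S(s,x)S(s,y)\,ds$$

and $V$ is the same expression with cosines. Here $W^N$ and $U$ are even in $y$, while $V$ is odd in $y$ and $|V|\le h$. Expanding $\sin(\phi(y)-\phi(x))$ therefore gives $\dot\phi=J\cos\phi-BS$, with

$$J(t,x)=\int(e^{-\varepsilon t}W^N+U)\,S(t,y)\,\mu(dy),\qquad B(t,x)=\int V\cos\phi(t,y)\,\mu(dy).$$

Consequently

$$\dot S\ge J(1-S^2)-h|S|. \tag{10}$$

Let $\delta>0$. As long as all components of $S$ stay positive, we have $J\ge0$ and $\dot S\ge-hS$. Hence no component reaches $0$, and $S\ge\sigma:=e^{-hT}\sin\delta$ on $[0,T]$.

Since $W^N\to W$ in $L^1$, Lemma 7 applies. Let $\phi$ be any subsequential limit of $\phi^{N,\delta}$ with $\delta$ fixed. It solves (2), has the same symmetry, and satisfies $S\ge\sigma$. So (10) holds for $\phi$, with $W$ in place of $W^N$. With $\lambda=e^{-\varepsilon T}$, we have

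$$J(t,x)\ge\lambda\int_0^1K(x,y)S(t,y)\,dy\qquad\text{for a.e. }x>0. \tag{11}$$

**Step 3: the cascade.** If $J\ge\gamma>2h$ and $0\le S\le\frac12$, then (10) gives $\dot S\ge\gamma/2$. Therefore:

$(*)$ If $J(t,x)\ge\gamma>2h$ for $t\in[t_0,T]$, then $S(t,x)\ge\frac12$ for $t\in[t_0+1/\gamma,T]$.

By (9) we can fix $k$, independently of $\delta$, such that

$$\lambda m_k>48h,\qquad\frac{24}\lambda\sum_{l\ge k}\frac1{m_l}<\frac T2 .$$

Then choose $n>k$ with $\lambda\sigma m_n>\max(2h,2/T)$. On $(0,x_n]$, (11) gives $J\ge\lambda\sigma m_n$. By $(*)$, $S\ge\frac12$ there from time $T/2$ on.

Suppose $l\ge k$ and $S\ge\frac12$ a.e. on $(0,x_{l+1}]$ from time $t_0$ on. By (8) and (11), $J\ge\lambda m_l/24$ a.e. on $(0,x_l]$ from time $t_0$ on. By $(*)$, $S\ge\frac12$ there from time $t_0+24/(\lambda m_l)$ on.

Descending from $l=n-1$ to $l=k$ gives $\int S(T,\cdot)\,d\mu\ge x_k/2$. This holds for every subsequential limit, so

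$$\liminf_N\int\sin\phi^{N,\delta}(T,x)\,\mu(dx)\ge\frac{x_k}2\qquad\text{for every }\delta\in(0,\pi/2).$$

**Step 4: conclusion.** Choose $\delta_N\to0$ so slowly that $\int\sin\phi^{N,\delta_N}(T,\cdot)\,d\mu\ge x_k/4$ for large $N$. By Lemma 7, a subsequence converges to a solution of (2) that has initial phase $\phi_0$ and obeys the same bound. It differs from the solution with stationary phases.

Now alternate between the perturbations $\delta_N$ and $0$. The order parameter at time $T$ is then alternately at least $x_k/4$ and equal to $0$. ∎

### Proof of (b)

Start (1) from the constant phase $\delta\in(0,\pi/2)$, with cell-average weights. Then $S=\sin\phi$ is nondecreasing in time. Any limit given by Lemma 7 therefore satisfies $S\ge\sin\delta$ and

$$\dot S(t,x)\ge\lambda(1-S^2)\Big(S\log^2x+\int_0^1S(t,y)\,dy\Big),\qquad\lambda=e^{-\varepsilon T}.$$

Put $x_l=e^{-2^l}$. On $(0,x_n]$, $S$ reaches $\frac12$ within time $1/(\lambda4^n\sin\delta)$. Once $S\ge\frac12$ on $(0,x_{l+1}]$, we have $\dot S\ge\frac34\lambda(4^lS+x_{l+1}/2)$ on $(0,x_l]$ for as long as $S\le\frac12$. So $S$ reaches $\frac12$ there within the further time

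$$\frac4{3\lambda4^l}\log\Big(1+\frac{4^l}{x_{l+1}}\Big)=O(2^{-l}).$$

These times are summable. As in Step 3, $\int S(T,\cdot)\,d\mu\ge x_k/2$ for some $k$ independent of $\delta$. Step 4 then gives a solution other than $\phi\equiv0$. ∎

## 5. Proof of Theorem 3

### Proof of (a)

We first show that the initial velocities converge. Let

$$v_n(t,x)=\int F(t,\phi_n(x),\phi_n(y),z)\,\Gamma_n^x(dy,dz),$$

and define $v$ likewise. Since $|v_n|\le C(1+d_n)$, we have $E_t(\phi_n,\phi_0)\le Ct$, where $\phi_0$ is viewed as a constant path. On constant paths $F$ is Lipschitz in $t$. As in Lemma 6, uniform integrability gives

$$\|v_n(t)-v_n(0)\|_1+\|v(t)-v(0)\|_1\le\tau(t),$$

where $\tau$ is nondecreasing, independent of $n$, and $\tau(0+)=0$.

Put $w_n=v_n(0)-v(0)$. Then

$$\int\operatorname{dist}(tw_n,2\pi\mathbb Z)\,d\mu\le E_T(\phi_n,\phi)+t\,\tau(t).$$

It follows that

$$\limsup_n\|w_n\|_1\le\tau(t)+\sup_n\int_{\{|w_n|>\pi/t\}}|w_n|\,d\mu .$$

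Letting $t\to0$ gives $w_n\to0$ in $L^1$.

Write $B_nf(x)=\int f\,d(\eta_n^x-\eta^x)$. The choice $\phi_0\equiv u_0$ gives $B_n1\to0$ in $L^1$. Next take $\phi_0=v_1$ on a Borel set $I$ and $\phi_0=u_1$ elsewhere. On $I^c$,

$$w_n=D(u_1,u_1)\,B_n1+\big(D(u_1,v_1)-D(u_1,u_1)\big)\,B_n1_I .$$

So $1_{I^c}B_n1_I\to0$. Exchanging $I$ and $I^c$ gives $1_IB_n1_I=1_IB_n1-1_IB_n1_{I^c}\to0$. Thus $B_nf\to0$ for simple $f$, and by uniform approximation for continuous $f$. Lemma 5 applies. ∎

### Proof of (b)

By Theorem 1(b), it suffices to prove the following lemma with $Z$ a point. The idea of closing a countable family of functions under the adjacency operator comes from [7, 11]; see also [12].

**Lemma 8.** On $X=[0,1]$, let $\Gamma_N=\sum_{i,j}(\mu\otimes\mu)|_{X_i^N\times X_j^N}\otimes\gamma^N_{ij}$, where the $\gamma_{ij}^N$ are finite signed measures on $Z$. Suppose the degrees are uniformly integrable and the step data $a_N$ have tight laws. Then along a subsequence, after relabelling, $a_N$ converges in measure and $\Gamma_N$ converges in $\Delta$ to a marked network.

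*Proof.* For $\chi$ in a countable dense subset of $C(Z)$, put $A_N^\chi f(x)=\int f(y)\chi(z)\,\Gamma_N^x(dy,dz)$. By (3),

$$\|A_N^\chi f\|_1\le2M\|\chi\|_\infty\,\rho_N(\|f\|_1/M)\qquad\text{if }|f|\le M. \tag{12}$$

Choose continuous functions $\psi_m:\mathbb T\times\mathcal V\to[-1,1]$, $m\in\mathbb N$, that separate points. Start from the step functions $i/N$ and $\psi_m(a_N)$. Close this family under the operations

$$(g_1,\dots,g_l)\mapsto\tanh A_N^\chi(g_1\cdots g_l),\qquad l\ge0.$$

Enumerate the resulting formal expressions independently of $N$. This gives step functions $g_{N,k}$, $k\in\mathbb N$.

The maps $Y_N=(a_N,(g_{N,k})_k)$ have tight laws on the Polish space $\mathcal Y=\mathbb T\times\mathcal V\times[-1,1]^{\mathbb N}$. Pass to a subsequence along which the laws converge. The limit is atomless, because the coordinate $i/N$ becomes uniform. By the isomorphism theorem for measures [16, Theorem 17.41], it is the law of a Borel isomorphism $Y=(a,(g_k)_k):[0,1]\to\mathcal Y$.

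Choose $N$-step maps $\tilde Y_N\to Y$ in measure. For a bounded metric on $\mathcal Y$, the Wasserstein distance between the laws of $Y_N$ and $\tilde Y_N$ tends to $0$. By Birkhoff's theorem it is attained by a permutation of the cells. Apply this permutation to both $\Gamma_N$ and $Y_N$. The $\tanh$ relations are preserved, and now $Y_N\to Y$ in measure.

For any indices, the functions $A_N^\chi(g_{N,k_1}\cdots g_{N,k_l})$ are uniformly integrable, and their hyperbolic tangents converge in measure. So they converge in $L^1$. By (12), $A_N^\chi f$ converges in $L^1$ for every polynomial $f$ in the $g_k$.

Each $\psi_m(a)$ equals some $g_k$ a.e. Hence the $g_k$ generate the Borel $\sigma$-algebra of $[0,1]$ modulo null sets. Every $f\in C(X)$ is therefore an $L^1$ limit of uniformly bounded polynomials in the $g_k$. By (12) again, $A_N^\chi f$ converges in $L^1$.

Pass to a further subsequence with $\Gamma_N\to\Gamma$ weak-$*$. For open $I\subset X$, lower semicontinuity gives $|\Gamma|(I\times X\times Z)\le2\bar\rho(\mu(I))$, and likewise for the second marginal. So $\Gamma$ is a marked network. Testing against continuous functions of $x$ identifies $\lim_NA_N^\chi f$ as $\int f\chi\,d\Gamma^x$. By density of the $\chi$, Lemma 5(ii) holds. ∎

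## 6. Two extensions

### Nonlinear adaptation at every density

Replace the weight equation in (1) by $\dot W_{ij}=\Lambda(\phi_i,\phi_j,W_{ij})$. Assume

$$|\Lambda(u,v,w)-\Lambda(u',v',w')|\le C|w-w'|+C(1+|w|)(|u-u'|+|v-v'|),$$

and that the limits $\alpha_\pm(u,v)=\lim_{w\to\pm\infty}\Lambda(u,v,w)/w$ exist. For uniformly bounded initial weights, as in [5], the second assumption can always be arranged by truncating $\Lambda$.

Let $\Phi_t(p,q,w)$ solve $\dot\Phi=\Lambda(p(t),q(t),\Phi)$ with $\Phi_0=w$. Following the idea of DiPerna–Majda measures [15], take $Z=[-\infty,\infty]$ and set

$$G(t,p,q,w)=\frac{\Phi_t(p,q,w)}{1+|w|},\qquad G(t,p,q,\pm\infty)=\pm e^{\int_0^t\alpha_\pm(p,q)}.$$

Finite marks describe the dense part of the network, and the marks $\pm\infty$ describe its sparse part.

**Theorem 9.** Under the hypotheses of Theorem 3(b), the solutions of the nonlinear system converge in the sense (4), along a subsequence and after relabelling, to the unique solution of (6) for this $G$, some vertex data and some Osgood marked network $\Gamma$.

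*Proof.* Since $|\Lambda|\le C(1+|w|)$, we have

$$e^{-CT}\le\frac{1+|\Phi_t|}{1+|w|}\le e^{CT}.$$

This bound and Gronwall's inequality show that, for finite $w$, $G$ is bounded and continuous and satisfies (5).

The functions $\Lambda(\cdot,\cdot,w)/w$ with $|w|\ge1$ are uniformly Lipschitz, so they converge uniformly to $\alpha_\pm$. As $w\to\pm\infty$, we therefore have $\Phi_t\to\pm\infty$ and $\frac d{dt}\log|\Phi_t|\to\alpha_\pm(p(t),q(t))$, uniformly in $t,p,q$. Hence $G$ is continuous at $\pm\infty$, and it is a rule.

The finite system solves (6) with

$$\Gamma_N=(1+|W^N(x,y)|)\,dx\,dy\,\delta_{W^N(x,y)}(dz),$$

where $W^N$ is the initial step graphon. This marked network has degree $1+d_N$. Apply Lemma 8 and Theorem 1(a),(b), which were proved for (6). ∎

### Uniform convergence

The paper [1] specifically asks about fibres that are only weakly continuous in $x$, such as circular graphings and spherical graphops. For these, the convergence is uniform. A related mean-field statement is in [6].

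**Proposition 10.** Let $x\mapsto\eta^x$ be a weak-$*$ continuous family of finite signed measures, with no absolute continuity assumed. Let $a$ be continuous, let $a_N\to a$ uniformly, and use cell-average weights. Then (2), imposed for every $x$, has a unique solution with $\phi\in C(X,\mathcal P)$, and

$$\sup_{t,x}\big(|\phi_N(t,x)-\phi(t,x)|+\|\eta_N^x(t)-\eta^x(t)\|_{BL}\big)\to0.$$

*Proof.* By the uniform boundedness principle, $M=\sup_x\|\eta^x\|_{TV}$ is finite. It also bounds the discrete fibres. The operator $A$ preserves $C(X)$, so $P_NAP_Nf\to Af$ uniformly for $f\in C(X)$. By Stone–Weierstrass, for $g\in C([0,T]\times X^2)$ the function $\int g(t,x,y)\,\eta^x(dy)$ is continuous and is the uniform limit of its discrete counterparts.

Hence $\Psi$ preserves $C(X,\mathcal P)$. Lemma 6 holds with $\sup_x$ in place of $\int d\mu$ and $(M+1)s$ in place of $\rho_n(s)$, and its error term tends to $0$. Picard iteration and Gronwall's inequality give existence, uniqueness and uniform convergence of the phases.

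For the weights, with $\tilde\eta_N$ as in Section 3.3,

$$\|\eta_N^x(t)-\tilde\eta_N^x(t)\|_{TV}\le C\sup_y|\phi_N(y)-\phi(y)|_T .$$

Finally, apply the first paragraph to $g=f(y)G(t,\phi(x),\phi(y),1)$, with $f$ ranging over a finite net of the bounded Lipschitz unit ball. This gives $\sup_{t,x}\|\tilde\eta_N^x(t)-\eta^x(t)\|_{BL}\to0$. ∎
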